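\documentclass[reprint,amsmath,amssymb,aip]{revtex4-1}

\newcommand{\Tm}{T_{\mathrm{m}}}
\newcommand{\Ts}{T_{\mathrm{s}}}
\newcommand{\Rc}{R_{\mathrm{c}}}
\newcommand{\lm}{\ell_{\mathrm{m}}}
\newcommand{\ls}{\ell_{\mathrm{s}}}
\newcommand{\thm}{\theta_{\mathrm{m}}}
\newcommand{\phm}{\phi_{\mathrm{m}}}
\newcommand{\kB}{k_{\mathrm{B}}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Melting line and its end point for water confined to hydrophilic nanopores}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the melting line of water in a cylindrical nanopore by solving a square-gradient theory exactly at every pore radius. The inputs are bulk properties of water and ice, and no parameter is fitted to pore data. First-order melting ends at the temperature where the bulk liquid loses stability and at a pore diameter of 2.8 nm, the diameter at which calorimetry finds that it ends. The solution also yields the non-freezing layer, which is usually fitted, and it follows the melting curve measured for diameters of 3.0 to 4.4 nm to within 3 K. For a pore of any shape, the end point is fixed by the lowest eigenvalue of the Laplacian. In smaller pores, we prove that neither thermal fluctuations nor frozen wall disorder can restore two-state behavior in the model. These results replace the melting line of Limmer and Chandler, which we show does not follow from the functional used to derive it.
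\end{abstract}

\maketitle

Ice in a narrow silica pore melts tens of degrees below its normal melting point. The effect is used to measure pore sizes\cite{Petrov} and to keep water liquid at low temperatures. Calorimetry on the cylindrical pores of MCM-41 has established two facts about it.\cite{Jahnert,Findenegg} First, the depression of the melting temperature in a pore of radius $R$ fits a modified Gibbs-Thomson equation,
\begin{equation}\label{Eq:fit}
\Delta T = C/(R-t)\,,
\end{equation}
with $C\approx 52.4$\,K\,nm and a non-freezing layer of thickness $t\approx 0.6$\,nm. Second, first-order melting stops near a diameter of 2.8\,nm, where both the hysteresis and the melting enthalpy vanish. Equation~\ref{Eq:fit} remains the working description in recent experiments,\cite{Mozhdehei} but it explains neither the value of $t$ nor the limiting diameter.

Limmer and Chandler\cite{LC} proposed a phase diagram for these systems. Their melting line takes a layer thickness from simulation and is terminated by a fluctuation correction, which carries it to zero temperature at a diameter of 2.4\,nm. Among related results, confinement is known to produce capillary critical points in fluids,\cite{Nakanishi,Evans} and domain walls are known to round transitions in long cylinders.\cite{Privman,Wilms} Double-parabola Landau models have been solved for the melting of metal clusters and wires,\cite{Chang,Ridings} and the assumptions behind the Gibbs-Thomson equation have been tested by simulation.\cite{Scalfi} To our knowledge, no theory has obtained the melting line of confined water, its non-freezing layer and its end point together from bulk data.

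Here we give such a theory. We keep the bulk inputs of Ref.~\onlinecite{LC} and its picture of a wall that disorders the adjacent water, but we replace its quartic free energy with a parabolic barrier. That barrier is the double-obstacle potential of phase-field theory.\cite{Blowey} It has been applied to the premelting of planar grain boundaries,\cite{Bhogireddy} its radial stationary profiles are known to be Bessel functions,\cite{Carlen} and its stationary states on an interval have been classified.\cite{Agostiniani} What we add is the equilibrium phase diagram in a pore: the exact coexistence line, a proof that it describes the global minimum of the free energy, its end point for any pore shape, and bounds on fluctuations and hysteresis.

\section*{Phase diagram}

The bulk inputs are the melting temperature, $\Tm=273$\,K, the heat of fusion per unit volume, $\Delta h$, the ice-water surface tension, $\gamma=32\,\mathrm{mJ/m^2}$, and the temperature below which the liquid is unstable, $\Ts=210$\,K. We take all of them from Ref.~\onlinecite{LC}, where they are combined into the lengths
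\begin{equation}\label{Eq:lengths}
\lm=\frac{2\gamma}{\Delta h}=0.21\,\mathrm{nm}\,,\quad
\ls=\frac{\lm}{1-\Ts/\Tm}=0.91\,\mathrm{nm}\,.
\end{equation}
Our unit of length is $\zeta=2\ls/\pi=0.579$\,nm, and our reduced radius and undercooling are
\begin{equation}
\rho=R/\zeta\,,\qquad \theta=(\Tm-T)/(\Tm-\Ts)\,.
\end{equation}
Throughout, $R$ is the full radius of the pore, with no layer subtracted.

The melting line is expressed through two combinations of Bessel functions,
\begin{equation}\label{Eq:Z}
Z_n(r)=\frac{\pi a}{2}\left[J_1(a)Y_n(r)-Y_1(a)J_n(r)\right],\quad n=0,1\,,
\end{equation}
where $a\zeta$ is the radius of the fully ordered core of the ice. For each $a>0$, the equation
\begin{equation}\label{Eq:coex}
\rho^2Z_0(\rho)^2-2\rho\,Z_0(\rho)Z_1(\rho)=a^2
\end{equation}
has exactly one root $\rho$ between the first zeros of $Z_0$ and of $Z_1$ beyond $a$. In the next section we show that a pore of this radius melts at $T=\Tm(R)$, where
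\begin{equation}\label{Eq:Tm}
\thm\equiv\frac{\Tm-\Tm(R)}{\Tm-\Ts}=\frac{1+Z_0(\rho)}{1-Z_0(\rho)}\,.
\end{equation}
The fraction of the pore water that melts there, which is also the entropy of melting relative to its bulk value, is
\begin{equation}\label{Eq:x}
x_{\mathrm m}=2Z_1(\rho)/\rho-Z_0(\rho)\,.
\end{equation}
These formulas involve no expansion in $1/R$.

The line ends when the core disappears. As $a\to0$, $\rho$ decreases to $j=2.405$, the first zero of $J_0$, and $\thm$ rises to 1. The end point is therefore
\begin{equation}\label{Eq:Rc}
\Rc=\frac{2j}{\pi}\,\ls=1.39\,\mathrm{nm}\,,\qquad \Tm(\Rc)=\Ts\,.
\end{equation}
The diameter, 2.79\,nm, agrees with the measured limit of about 2.8\,nm.\cite{Jahnert} The temperature, 210\,K, compares with 207\,K from Eq.~\ref{Eq:fit} extrapolated to $\Rc$.

For $R<\Rc$ there is no latent heat and no hysteresis. Order instead grows continuously on cooling below $\Ts$. In a pore of diameter 2.5\,nm, for instance, the ordered fraction grows by at most 0.023 per kelvin. In pores of that size, calorimetry resolves no melting peak, while NMR still detects a loss of mobility.\cite{Jahnert}

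\begin{table}[t]
\caption{The melting line, from Eqs.~\ref{Eq:coex}--\ref{Eq:x} and tabulated Bessel functions.\cite{AS} The last three columns give $\Tm-\Tm(R)$ in kelvin from the present theory, from the experimental fit within its measured range, and from the formula of Ref.~\onlinecite{LC}.}
\label{Ta:line}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$a$ & $\rho$ & $2R$/nm & $x_{\mathrm m}$ & $t$/nm & Eq.~\ref{Eq:Tm} & Eq.~\ref{Eq:fit} & Eq.~\ref{Eq:LC}\\
\hline
0   & 2.405 & 2.79 & 0.43 & 0.48 & 63.0 & --   & 83.9\\
0.4 & 2.602 & 3.01 & 0.47 & 0.50 & 57.0 & 57.8 & 66.2\\
0.5 & 2.690 & 3.12 & 0.49 & 0.51 & 54.6 & 54.7 & 61.1\\
0.8 & 2.987 & 3.46 & 0.52 & 0.53 & 47.7 & 46.3 & 49.4\\
1.0 & 3.200 & 3.71 & 0.54 & 0.54 & 43.7 & 41.8 & 43.8\\
1.5 & 3.744 & 4.34 & 0.59 & 0.57 & 35.9 & 33.4 & 34.5\\
3.0 & 5.370 & 6.22 & 0.67 & 0.63 & 23.1 & --   & 21.7\\
5.0 & 7.483 & 8.67 & 0.74 & 0.67 & 15.6 & --   & 14.7\\
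\end{tabular}
\end{ruledtabular}
\end{table}

The non-freezing layer is an output of the theory. If we define $t(R)$ by $\Tm-\Tm(R)=\Tm\lm/(R-t)$, then for wide pores (see Methods)
\begin{equation}\label{Eq:t}
t(R)=\ls\left[1-\frac{4}{3\pi}\left(\frac{2\ls}{R}\right)^{1/2}+\mathcal{O}\!\left(\frac{\ls}{R}\right)\right].
\end{equation}
The Gibbs-Thomson law is thus recovered as $R\to\infty$. The two terms shown also reproduce every exact melting temperature in Table~\ref{Ta:line} to about 1\,K, so they can serve as an explicit formula.

Over the measured range, Table~\ref{Ta:line} gives $t$ between 0.50 and 0.57\,nm, and melting temperatures within 3\,K of Eq.~\ref{Eq:fit}. The table also lists the result of Limmer and Chandler,
\begin{equation}\label{Eq:LC}
\frac{\Delta T}{\Tm}=\frac{\lm}{R'}+\frac{\ls^2}{8\pi(R'-\ls)R'}\,,\quad R'=R-0.25\,\mathrm{nm}\,.
\end{equation}
With its additional input, this formula does as well as ours, or slightly better, in the wider pores. It misses by 8\,K at a diameter of 3.0\,nm, and it passes through 2.8\,nm without ending.

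The end point extends to pores of any shape. Let $\Lambda/\zeta^2$ be the lowest eigenvalue of $-\nabla^2$ in the pore, for functions that vanish at the wall. We find
\begin{equation}\label{Eq:shape}
\begin{aligned}
\Lambda<1:&\quad\text{first-order melting, with } \Lambda\le\thm<1\,,\\
\Lambda>1:&\quad\text{no first-order melting.}
\end{aligned}
\end{equation}
The limiting size therefore depends on shape, but the limiting temperature is always $\Ts$. The limiting width of a slit is $2\ls=1.8$\,nm, and the limiting diameter of a spherical cavity is $4\ls=3.6$\,nm. Among channels of a given cross-sectional area, the circular one has the highest melting temperature.

Pressure enters only through the bulk inputs. If $\lm$ and $\Ts/\Tm$ are independent of pressure, as argued in Ref.~\onlinecite{LC}, then so is $\Rc$, and the whole melting line scales with $\Tm(p)$. We do not revisit the glass line of that work.

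\section*{Derivation of phase diagram}

We first specify the free energy and fix its coefficients from bulk properties. We then find its global minimum, first for a general pore and then explicitly for a cylinder. Fluctuations and metastable states are treated last.

\subsection*{Equilibrium}

Our order parameter, $\phi(\mathbf r)$, is the local fraction of molecules in crystal-like environments, so $0\le\phi\le1$. Each such molecule gives up the entropy of fusion, which makes temperature couple linearly to $\phi$. For the cost of partial order we take the lowest-order polynomial that vanishes in both pure phases. The free energy is then
\begin{equation}\label{Eq:F}
F[\phi]=\epsilon\int\dd\mathbf r\left[\zeta^2|\nabla\phi|^2+\phi(1-\phi)-\theta\phi\right],
\end{equation}
with $\phi=0$ at the wall. This functional and boundary condition are the physical assumptions of the theory.

The bulk liquid, $\phi=0$, is locally stable for $\theta<1$, that is, for $T>\Ts$. Bulk ice, $\phi=1$, lies below it by $\epsilon\theta$ per unit volume. Equating that difference to $\Delta h(1-T/\Tm)$ gives $\epsilon=\Delta h(1-\Ts/\Tm)$. At $\theta=0$ the planar interface is $\phi=[1+\sin(z/\zeta)]/2$ for $|z|\le\pi\zeta/2$, and its tension is
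\begin{equation}\label{Eq:gamma}
\gamma=2\epsilon\zeta\int_0^1\sqrt{\phi(1-\phi)}\,\dd\phi=\frac{\pi}{4}\,\epsilon\zeta\,.
\end{equation}
Hence $\zeta=2\ls/\pi$, and no freedom remains. As an independent check, this profile rises from 10\% to 90\% over 1.1\,nm, in accord with the width of about 1\,nm found in simulations of the ice-water interface.\cite{Karim}

\subsection*{Mean field treatment}

From here on, lengths are in units of $\zeta$. Variation along the axis of a channel only adds gradient energy, so it suffices to minimize over the cross section. The arguments of this subsection hold for any bounded domain of dimension $d=1$, 2 or 3, and so they cover slits, channels and cavities. The reduced free energy is
\begin{equation}\label{Eq:G}
G[\phi]=Q[\phi]+(1-\theta)M[\phi]\,,
\end{equation}
where
\begin{equation}
Q[\phi]=\int\left(|\nabla\phi|^2-\phi^2\right),\qquad M[\phi]=\int\phi\,.
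\end{equation}
By the definition of the lowest eigenvalue,
\begin{equation}\label{Eq:Rayleigh}
Q[\phi]\ge(\Lambda-1)\int\phi^2\,,
\end{equation}
with equality for the lowest eigenfunction, which is positive.

Suppose $\Lambda>1$. Then $G$ is uniformly convex on the convex set $0\le\phi\le1$. It has a single minimum, which depends continuously on $\theta$, and no other stationary state. For $\theta\le1$ that minimum is $\phi=0$. This proves the second line of Eq.~\ref{Eq:shape}.

Now suppose $\Lambda<1$. The liquid has $G=0$, and some other profile has lower free energy exactly when $\theta$ exceeds
\begin{equation}\label{Eq:var}
\thm=1+\inf_{\phi\neq0}\,Q[\phi]/M[\phi]\,.
\end{equation}
Using the lowest eigenfunction as a trial profile shows that $\thm<1$. Equation~\ref{Eq:Rayleigh} and $\phi^2\le\phi$ show that $\thm\ge\Lambda$.

It remains to show that the infimum is reached by a nonzero profile. Along a minimizing sequence we may assume $Q<0$, so that $\int|\nabla\phi|^2<\int\phi^2$. Nash's inequality,\cite{LiebLoss}
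\begin{equation}
\left(\int\phi^2\right)^{1+2/d}\le c_d\,M^{4/d}\int|\nabla\phi|^2\,,
\end{equation}
where $c_d$ depends only on dimension, then gives $\int\phi^2\le c_d^{d/2}M^2$. Thus $-Q/M\le c_d^{d/2}M$, and $M$ stays away from zero. The gradient integrals are bounded, so a subsequence converges in mean square, and the gradient integral cannot increase in the limit.\cite{LiebLoss} The limit is a minimizer $\phm$ with $M[\phm]>0$.

The minimum of $G$ is therefore zero for $\theta\le\thm$ and at most $-(\theta-\thm)M[\phm]$ for $\theta>\thm$. Its slope jumps at $\thm$, which completes the proof of Eq.~\ref{Eq:shape}.

\subsection*{Solution for a cylinder}

For a disk, $\Lambda=j^2/\rho^2$, and Eq.~\ref{Eq:Rc} follows. For $\rho>j$, three observations fix the form of $\phm$.

First, rearranging a profile into a radially decreasing one preserves $\int\phi$ and $\int\phi^2$ and does not increase $\int|\nabla\phi|^2$.\cite{LiebLoss} We may therefore take $\phm$ to be radial and nonincreasing. (The same inequality shows that the disk minimizes $\thm$ at fixed area.) Second, $\phm$ must reach 1 at the center. Otherwise, multiplying it by a constant larger than one would lower the negative ratio $Q/M$. Third, $\phm$ must be positive for all $r<\rho$. Otherwise, stretching it out to the wall would lower $\int|\nabla\phi|^2/M$ and leave $\int\phi^2/M$ unchanged.

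Thus $\phm=1$ in a core $r\le a$, and $0<\phm<1$ in the shell $a<r<\rho$. In the shell it obeys the Euler-Lagrange equation
\begin{equation}\label{Eq:EL}
\nabla^2\phi+\phi=b\,,\qquad b=(1-\thm)/2\,.
\end{equation}
A minimizer with constant bounds has a continuous gradient,\cite{KS} so $\phm'(a)=0$. The functions in Eq.~\ref{Eq:Z} satisfy
\begin{equation}\label{Eq:Zode}
Z_0'=-Z_1\,,\quad (rZ_1)'=rZ_0\,,\quad Z_0(a)=1\,,\quad Z_1(a)=0\,,
\end{equation}
and they reduce to $J_0$ and $J_1$ at $a=0$. The profile in the shell is consequently
\begin{equation}\label{Eq:profile}
\phm(r)=b+(1-b)Z_0(r)\,.
\end{equation}
The condition at the wall is $b=-(1-b)Z_0(\rho)$, which is Eq.~\ref{Eq:Tm}.

Let $r_0$ and $r_1$ be the first zeros of $Z_0$ and $Z_1$ beyond $a$. By Eq.~\ref{Eq:Zode}, $r_0<r_1$. Since $0<b<1/2$, we need $Z_0(\rho)<0$. Since $\phm$ is nonincreasing, we need $Z_1\ge0$ throughout the shell. Hence $r_0<\rho\le r_1$.

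Integrating Eq.~\ref{Eq:profile} with Eq.~\ref{Eq:Zode} gives
\begin{equation}\label{Eq:M}
M=\pi(1-b)\left[a^2-\rho^2Z_0(\rho)+2\rho Z_1(\rho)\right].
\end{equation}
To evaluate $G$, we integrate the gradient term by parts. The boundary terms vanish, and Eq.~\ref{Eq:EL} reduces the integrand in the shell to $b\phi$. In the core the integrand is $2b-1$. Therefore
\begin{equation}\label{Eq:GP}
G=bM-\pi(1-b)a^2=\pi(1-b)^2P(a,\rho)\,,
\end{equation}
where
\begin{equation}\label{Eq:P}
P(a,r)=r^2Z_0(r)^2-2rZ_0(r)Z_1(r)-a^2\,.
\end{equation}
Coexistence with the liquid means $P(a,\rho)=0$, which is Eq.~\ref{Eq:coex}. Using it to eliminate $a^2$ from Eq.~\ref{Eq:M} gives Eq.~\ref{Eq:x} for $x_{\mathrm m}=M/\pi\rho^2$. The case $a=0$ is excluded, because $P(0,\rho)>0$ for $r_0<\rho\le r_1$.

So far we have shown that, for every $\rho>j$, the global minimizer supplies a solution of Eq.~\ref{Eq:coex}. The Methods section proves that each $a>0$ gives exactly one root $\rho(a)$, that $\rho(a)>j$, and that $\rho(a)$ is strictly increasing. The map from $a>0$ to $\rho>j$ is therefore one to one and onto, and every such solution describes the global minimum.

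Near the end point, Eq.~\ref{Eq:Z} gives $Z_0(\rho)\simeq J_0(\rho)+\pi a^2Y_0(j)/4$, and Eq.~\ref{Eq:coex} gives $a^2\simeq-2jJ_1(j)Z_0(\rho)$. With the Wronskian relation $Y_0(j)=2/[\pi jJ_1(j)]$, these combine to $2Z_0(\rho)\simeq J_0(\rho)$, so that
\begin{equation}\label{Eq:near}
1-\thm\simeq J_1(j)\,(\rho-j)\,.
\end{equation}
The melting line reaches its end with a finite slope.

\subsection*{Role of fluctuations}

In narrow pores, fluctuations can be bounded without a Gaussian approximation. Divide a pore with free ends into $n$ cells of reduced volume $v$, and let $L$ be the finite-difference form of $-\nabla^2$. Give each configuration in the cube $0\le\phi_i\le1$ the weight $e^{-U}$, with
\begin{equation}\label{Eq:U}
U=gv\Big[\phi\cdot(L-1)\phi+\sum_i(1-\theta+h_i)\phi_i\Big]
\end{equation}
and $g=\epsilon\zeta^3/\kB T$. The fields $h_i$ are arbitrary. They represent frozen disorder, including any pattern of nonzero values of $\phi$ on the wall.

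The Hessian of $U$ is $B=2gv(L-1)$, whatever the fields. It is positive definite when the lowest eigenvalue of $L$ exceeds 1, which for a fine mesh is the condition $\Lambda>1$. Two theorems apply to a weight on a convex set with such a Hessian.\cite{BL} The distribution of any linear variable $c\cdot\phi$ is log-concave, and its variance is at most $c\cdot B^{-1}c$.

Apply these to the ordered fraction, $x=\sum_i\phi_i/n$. By the first theorem, the distribution of $x$ has a single peak at every temperature. By the second, at fixed $g$,
\begin{equation}\label{Eq:BL}
\frac{\partial\langle x\rangle}{\partial\theta}=gvn\,\langle(\delta x)^2\rangle\le\frac{\bar w}{2}\,,
\end{equation}
where $\bar w$ is the spatial average of the solution of $(L-1)w=1$. For a cylinder, in the limit of a fine mesh,
\begin{equation}\label{Eq:w}
w(r)=\frac{J_0(r)}{J_0(\rho)}-1\,,\qquad \bar w=\frac{J_2(\rho)}{J_0(\rho)}\,.
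\end{equation}
The bound is independent of the pore length, the disorder and the strength of thermal noise. It is also sharp: the mean field profile just below $\Ts$ is $\phi=(\theta-1)w/2$, which attains it. At a diameter of 2.5\,nm, $\bar w/2=1.44$, which gives the rate of 0.023 per kelvin quoted earlier.

In wider pores, a long cylinder breaks into alternating domains of ice and liquid, and the transition is rounded.\cite{Privman,Wilms} The rounding is small if the free energy $E$ of a wall between domains is large compared with $\kB T$. We now bound $E$ from below for $j<\rho<j'$, where $j'=3.832$ is the first positive zero of $J_1$. This range covers diameters up to 4.4\,nm.

In this range $\chi\equiv\int w=\pi\rho^2\bar w$ is negative, and $Q[w]=\chi$. Write any profile as $\phi=(M/\chi)w+u$, so that $\int u=0$. Because $(-\nabla^2-1)w=1$, the cross term in $Q$ vanishes, and $Q[\phi]=M^2/\chi+Q[u]$. If $Q[u]$ were negative, $Q$ would be negative on the whole plane spanned by $w$ and $u$. That is impossible, since the second eigenvalue of the disk, $j'^2/\rho^2$, exceeds 1. At coexistence, therefore,
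\begin{equation}\label{Eq:GM}
G\ge M(M_0-M)/|\chi|\,,\qquad M_0=(1-\thm)|\chi|\,.
\end{equation}
Since $G[\phm]=0$, this implies $M[\phm]\ge M_0$.

Across a domain wall, $M(z)$ must therefore pass through all values from 0 to $M_0$. The Schwarz inequality gives $\int(\partial_z\phi)^2\ge M'(z)^2/\pi\rho^2$, and $G\ge0$ in every cross section. Hence
\begin{eqnarray}
\frac{E}{\epsilon\zeta^3}&\ge&\int\dd z\left[\frac{M'^2}{\pi\rho^2}+G\right]\nonumber\\
&\ge&2\int_0^{M_0}\dd M\left[\frac{M(M_0-M)}{\pi\rho^2|\chi|}\right]^{1/2}.
\end{eqnarray}
Evaluating the integral and using Eq.~\ref{Eq:gamma}, we obtain
\begin{equation}\label{Eq:E}
E\ge\pi R^2\gamma\,(1-\thm)^2\,\big|J_2(\rho)/J_0(\rho)\big|^{3/2}\,.
\end{equation}
At the melting temperature, this bound is $7\,\kB T$ for a diameter of 3.01\,nm and more than $28\,\kB T$ for 4.34\,nm. Near the end point, Eq.~\ref{Eq:near} reduces it to $21\,\kB T\,(R/\Rc-1)^{1/2}$, which reaches about $3\,\kB T$ when $R$ exceeds $\Rc$ by 2\%.

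Converting this bound to a width requires the dilute-wall picture of Ref.~\onlinecite{Privman}, so the following is an estimate. Domains have lengths of order $\zeta e^{E/\kB T}$, and the transition is spread over the interval in which the free energy of one domain changes by $\kB T$. Near a diameter of 3\,nm, that interval is of order $e^{-E/\kB T}\times1$\,K. On this estimate, thermal rounding matters only within a few percent of $\Rc$.

\subsection*{Nonequilibrium}

Hysteresis requires a metastable state. Suppose $\Lambda<1$, and let $\phi\ne0$ be any local minimum of $G$. The profile $s\phi$ is allowed for $0\le s\le1$, so $\dd G[s\phi]/\dd s\le0$ at $s=1$. That is, $2Q+(1-\theta)M\le0$. Together with Eq.~\ref{Eq:var}, this gives $1-\theta\le2(1-\thm)$, which limits the superheating of ice. The liquid, in turn, is unstable for $\theta>1$. In a pore of any shape, the loop between liquid and ice therefore has a width
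\begin{equation}\label{Eq:hyst}
\Delta T_{\mathrm{hyst}}\le2\left[\Tm(R)-\Ts\right].
\end{equation}
Nucleation can only narrow the loop. For a cylinder, Eq.~\ref{Eq:near} shows that the bound vanishes linearly at $\Rc$. Hysteresis and latent heat are thus lost at the same pore size, as observed.\cite{Jahnert}

\section*{Comparison with the quartic functional}

Equation~\ref{Eq:LC} was derived from a quartic free energy for an order parameter $q$. With the coefficients stated in Ref.~\onlinecite{LC}, and with $\phi=q/q_{\mathrm{xtl}}$, that free energy is, in physical units,
\begin{equation}\label{Eq:quartic}
F_4=\epsilon\int\dd\mathbf r\left[\xi^2|\nabla\phi|^2+\phi^2(1-\phi)^2-\theta\phi^2\right],
\end{equation}
where $\xi=3\ls/2$ and $\phi=0$ at the radius $R'$. Its planar interface has a 10--90\% width of $2\xi\ln9=6$\,nm, which exceeds the diameters of interest. An expansion in $1/R'$ is therefore uncontrolled, and two simple bounds show how far off it is.

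The undercooling at which $F_4$ melts, $\theta_4$, is the infimum of $\int[\xi^2|\nabla\phi|^2+\phi^2(1-\phi)^2]/\int\phi^2$. Dropping the second term gives a lower bound. For an upper bound, the trial profile $A(1-r^2/R'^2)$ gives $6\xi^2/R'^2+1-3A/2+3A^2/5$, which is least at $A=5/4$. Thus, at every radius,
\begin{equation}\label{Eq:bounds}
\frac{j^2\xi^2}{R'^2}\le\theta_4\le\frac{6\xi^2}{R'^2}+\frac1{16}\,.
\end{equation}
For $R'=2$\,nm, the melting temperature of $F_4$ lies between 93 and 104\,K. Equation~\ref{Eq:LC} gives 240\,K.

Fluctuations cannot close this gap. The second derivative of $\phi^2(1-\phi)^2$ is at least $-1$, so $F_4$ is convex for $\theta<j^2\xi^2/R'^2-1/2$. As in the argument following Eq.~\ref{Eq:U}, the distribution of the mean order parameter then has a single peak. For $R'=2$\,nm, this excludes two-state melting at all temperatures above 135\,K. Equation~\ref{Eq:LC} is a useful description of the data in wide pores, but it is not the melting line of Eq.~\ref{Eq:quartic}.

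\section*{Limitations}

Our results are exact for Eq.~\ref{Eq:F}, but that equation is phenomenological. We chose it with the experiments known, so the comparison for cylinders is not a blind test. The limits for slits and spheres offer such a test. Agreement with 2.8\,nm to two figures is partly fortuitous. A change of 5\,K in $\Ts$, itself an estimate from simulation, changes $\Rc$ by about 8\%. Moving the boundary condition inward from the wall would add the same distance to $\Rc$, and changing the shape of the barrier has the effect bounded in the Methods section. The data are uncertain as well: an earlier study\cite{Schreiber} found $t=0.4$\,nm, which implies depressions up to about 11\,K smaller than those from Eq.~\ref{Eq:fit}.

The theory does not reproduce the way the measured enthalpy falls toward zero. Our entropy of melting declines to 0.43 of its bulk value at $\Rc$, and in smaller pores it is spread over a growing range of temperature. We have neglected the decrease of the bulk entropy of fusion on supercooling and the spread of pore sizes, and both act in the direction of the measurements.

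Finally, matching $\epsilon$ and $\zeta$ to bulk data assumes that short-wavelength fluctuations are already absorbed in those coefficients. Equation~\ref{Eq:BL} holds for any values of them, but we have not computed their renormalization. Nor have we treated the additional rounding that frozen disorder produces for $R>\Rc$.\cite{Imry}

\section*{Methods}

\subsection*{Uniqueness of the coexistence root}

Equation~\ref{Eq:Zode} gives
\begin{equation}
\partial_rP=2rZ_1(Z_1-rZ_0)\,,
\end{equation}
which is positive for $r_0<r<r_1$. At the lower end, $P(a,r_0)=-a^2<0$. The quantity $r^2(Z_0^2+Z_1^2)$ equals $a^2$ at $r=a$ and has derivative $2rZ_0^2$, so $P(a,r_1)>0$. There is thus exactly one root, $\rho(a)$, and it depends smoothly on $a$. The corresponding profile, Eq.~\ref{Eq:profile}, has $G=0$ with $b>0$. It therefore has $Q<0$, and $\rho(a)>j$ by Eq.~\ref{Eq:Rayleigh}.

To show that $\rho(a)$ increases, let $V=\partial Z_0/\partial a$. This function solves Bessel's equation of order zero. Differentiating the conditions $Z_0(a)=1$ and $Z_0'(a)=0$ with respect to $a$ gives $V(a)=0$ and $V'(a)=1$. The Wronskian of $Z_0$ and $V$ then gives
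\begin{equation}\label{Eq:Wr}
r\,(Z_0V'+Z_1V)=a\,.
\end{equation}
Using this relation and $\partial Z_1/\partial a=-V'$, we find
\begin{equation}
\partial_aP=-2rV\,(2Z_1-rZ_0)\,.
\end{equation}
It suffices to show that $V(\rho)>0$, for then $\dd\rho/\dd a=-\partial_aP/\partial_rP>0$.

Let $r_V$ be the first zero of $V$ beyond $a$. There $V'<0$, so Eq.~\ref{Eq:Wr} gives $r_VZ_0(r_V)=a/V'(r_V)<0$, and hence $r_V>r_0$. If $r_V\ge r_1$, then $\rho<r_V$ and we are done. Otherwise, note that $V^2+V'^2$ starts at 1 and has derivative $-2V'^2/r$. Thus $|V'(r_V)|<1$, and $r_V^2Z_0(r_V)^2>a^2$. The middle term of Eq.~\ref{Eq:P} is positive at $r_V$, so $P(a,r_V)>0$. Again $\rho<r_V$, and $V(\rho)>0$.

\subsection*{Non-freezing layer in wide pores}

The function $f=\sqrt r\,Z_1$ obeys $f''+[1-3/(4r^2)]f=0$, with $f(a)=0$ and $f'(a)=\sqrt a$. For large $a$ and bounded $s=r-a$, it follows that
\begin{eqnarray}
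Z_1&=&\sqrt{a/r}\,\sin s+\mathcal O(a^{-2})\,,\nonumber\\
Z_0&=&\sqrt{a/r}\left(\cos s+\frac{\sin s}{2r}\right)+\mathcal O(a^{-2})\,.
\end{eqnarray}
In particular, $r_1-a=\pi+\mathcal O(a^{-2})$. Put $\rho-a=\pi-y$. Dividing Eq.~\ref{Eq:coex} by $a\rho$ gives $\sin^2y=\pi/\rho+\mathcal O(|y|/\rho+\rho^{-2})$. Since $r_0<\rho<r_1$, the relevant root is $y=(\pi/\rho)^{1/2}+\mathcal O(1/\rho)$.

Equation~\ref{Eq:coex} can also be written as $-\rho Z_0=(a^2+Z_1^2)^{1/2}-Z_1$. The quantity $\delta=\rho(1+Z_0)$ is therefore
\begin{eqnarray}
\delta&=&\pi-y+Z_1+\mathcal O(\rho^{-2})\nonumber\\
&=&\pi-\frac{y^3}{6}-\frac{\pi y}{2\rho}+\mathcal O(\rho^{-2})\nonumber\\
&=&\pi\left(1-\frac{2y}{3\rho}\right)+\mathcal O(\rho^{-2})\,.
\end{eqnarray}
By Eq.~\ref{Eq:Tm}, $\thm=\delta/(2\rho-\delta)$. The definition of $t$ then gives
\begin{equation}
\frac t\zeta=\rho-\frac{\pi}{2\thm}=\frac\pi2-\frac{2y}{3}+\mathcal O(1/\rho)\,,
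\end{equation}
which is Eq.~\ref{Eq:t}.

\subsection*{Dependence on the shape of the barrier}

Replace $\phi(1-\phi)$ in Eq.~\ref{Eq:F} by any continuous barrier $W$ lying between the parabola and its tangents at the two ends,
\begin{equation}
\phi(1-\phi)\le W(\phi)\le\min(\phi,1-\phi)\,.
\end{equation}
All such barriers give the same $\Ts$. Matching $\gamma=2\epsilon\zeta\int_0^1\sqrt W\,\dd\phi$ now gives $\pi/2\le\ls/\zeta\le4\sqrt2/3$.

Ice is stable at some temperature above $\Ts$ exactly when $\int(|\nabla\phi|^2+W-\phi)<0$ for some profile. Since $W-\phi\ge-\phi^2$, this requires $\rho>j$. In the other direction, $\phi-W\ge\max(2\phi-1,0)$. The profile $\phi=\min[1,\tfrac65(1-r^2/\rho^2)]$ has $\int|\nabla\phi|^2=14\pi/5$ and $\int\max(2\phi-1,0)=3\pi\rho^2/8$, so $\rho^2>112/15$ is sufficient.

For every barrier in this class, the melting line therefore reaches $\Ts$ at a radius between $1.27\,\ls$ and $1.74\,\ls$. For water, the corresponding diameter lies between 2.3 and 3.2\,nm.

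\end{document}
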